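# The precision threshold for random geometrically-two-local Hamiltonian dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

How many digits of an output probability of a typical lattice Hamiltonian can a classical computer produce? For the Gaussian nearest-neighbour ensemble on $n$ qubits, Quek showed average-case $\#\mathsf P$-hardness at additive error $2^{-\Theta(n\log n)}$. We prove hardness at error $2^{-n^{\epsilon}}$, for every $\epsilon>0$, even for an evaluator that is correct on an arbitrarily small constant fraction of instances. The reduction runs in $\mathsf{BPP}$.

We also determine how the cost grows with the precision. Error $n^{-k}$ can be reached in time $\mathrm{poly}(n)\,2^{O((k\log k)^{2/3})}$. The exponent $2/3$ cannot be lowered unless 3-SAT with $N$ clauses has a randomized algorithm running in time $2^{N^{1-\Omega(1)}}$. Barring such an algorithm, the problem leaves polynomial time at error $2^{-(\log n)^{5/2+o(1)}}$.

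## 1 Introduction

Analog simulators evolve product states under local Hamiltonians. The evidence that typical evolutions of this kind are classically intractable rests on the average-case hardness of their output probabilities. Its strength is measured by the additive error that the hardness proof tolerates.

Quek [Que25] studied the following ensemble. Let $\mathcal P$ be the set of one-site and nearest-neighbour Pauli terms on a $\sqrt n\times\sqrt n$ lattice, and let $l=|\mathcal P|=\Theta(n)$. Put
$$H(g)=\sum_{P\in\mathcal P}g_PP,\qquad D(g)=\big|\langle +^n|e^{-iH(g)}|+^n\rangle\big|^2 .$$
In the ensemble $\mathcal E(2)$, the $g_P$ are independent centred Gaussians of variance $1/l$. The main theorem of [Que25] is that estimating $D(g)$ to error $2^{-\Theta(n\log n)}$ is $\#\mathsf P$-hard on average. Its analysis takes the evaluator's failure probability to be below $10^{-12}$.

Since $D(g)$ is typically of constant size, that theorem asks for about $n\log n$ significant digits. We find the number of digits at which hardness actually begins.

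**Contribution (I):** A worst-to-average-case reduction for the same problem that tolerates error $2^{-n^\epsilon}$ and any constant success probability. Its main tool is a list decoder for real polynomials that allows small errors in the uncorrupted values.

**Contribution (II):** A worst-case family in which a moment of order $m$ counts the solutions of a formula of size about $m^{2/3}$. This extends the hardness to quasi-polynomially small error.

**Contribution (III):** A classical algorithm whose running time has the same exponent $2/3$.

**Previous work.** Haferkamp et al. [HHB+20] proved average-case hardness for a fixed Ising Hamiltonian with random inputs. Park et al. [PCAH23] and Kang and Huh [KH26] studied Gaussian Ising couplings on dense graphs, and obtained sampling hardness under additional conjectures. We know of no earlier improvement of the precision in [Que25].

The closest technique is the *dilution* method of Bouland, Datta, Fefferman and Hernández [BDFH24]. They plant a small hard instance in a large random one and extract a polynomial coefficient. This gives hardness at error $2^{-n-O(n^\delta)}$ for random circuits, and an analogue for BosonSampling. We use both ideas. Encoding a count in the first nonzero order of a time evolution appears in [FFG17, PCAH23].

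On the algorithmic side, the cluster expansion of Wild and Alhambra [WA23] reaches error $n^{-k}$ for this ensemble in time $\mathrm{poly}(n)\,2^{O(k)}$.

## 2 Our results

An *$(\varepsilon,\eta)$-evaluator* is a randomized procedure $\mathcal A$ such that $|\mathcal A(g)-D(g)|\le\varepsilon$ with probability at least $\eta$, over $g$ and the coins of $\mathcal A$.

### 2.1 Average-case hardness

**Theorem 1.** *For all constants $\epsilon,\eta\in(0,1]$, implementing a $(2^{-n^\epsilon},\eta)$-evaluator for $\mathcal E(2)$ is $\#\mathsf P$-hard under $\mathsf{BPP}$ reductions.*

The couplings of $\mathcal E(2)$ shrink with $n$. The reduction also covers couplings of fixed strength.

**Theorem 2.** *Let the $g_P$ have any constant variance $\sigma^2>0$. For every $\eta\in(0,1]$ there is a constant $C$ such that implementing a $(2^{-Cn},\eta)$-evaluator is $\#\mathsf P$-hard under $\mathsf{BPP}$ reductions.*

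### 2.2 The cost of precision

We use the following assumption. It is implied by the randomized exponential time hypothesis [IPZ01].

**Hypothesis (H).** For no $\epsilon>0$ does 3-SAT with $N$ clauses have a bounded-error randomized algorithm running in time $2^{O(N^{1-\epsilon})}$.

**Theorem 3.** *Consider the ensemble $\mathcal E(2)$.*

*(a) For $k\ge2$, there is a deterministic $(n^{-k},1-e^{-\Omega(\sqrt n)})$-evaluator with running time $\mathrm{poly}(n)\,2^{O((k\log k)^{2/3})}$.*

*(b) Fix $\delta,\eta>0$. Let $k(n)$ be nondecreasing and computable in time $\mathrm{poly}(n)$, with $k(4n)=O(k(n))$ and $(\log n)^{3/2+\delta}\le k(n)\le n^{3/2}$ for large $n$. Under (H), no $(n^{-k},\eta)$-evaluator runs in time $\mathrm{poly}(n)\,2^{O(k^{2/3-\delta})}$.*

The table lists some consequences.

| Additive error | Average-case complexity |
|---|---|
| $2^{-(\log n)^{5/2}/\log\log n}$ | polynomial time |
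| $2^{-(\log n)^{5/2+\delta}}$ | not polynomial time, under (H) |
| $2^{-n^\epsilon}$ | $\#\mathsf P$-hard |
| $2^{-\Theta(n\log n)}$, as in [Que25] | time $2^{n^{2/3+o(1)}}$, with optimal exponent under (H) |

### 2.3 Overview of the reduction

Given a formula $\varphi$, we build a non-Hermitian nearest-neighbour operator $W$ on a small patch. Its first nonzero moment of positive order is proportional to the number $\#\varphi$ of satisfying assignments (Section 5).

We then draw a random Hamiltonian and vary three parameters. One turns off the terms that touch the patch. The other two turn on the Hermitian and anti-Hermitian parts of $W$. For small real parameters the Hamiltonian is almost correctly distributed, so we can list-decode the evaluator's answers (Section 6).

Analytic continuation takes us to a point where the patch is decoupled and evolves under $W$. The rest of the lattice contributes an unknown factor, which cancels in a ratio of two Taylor coefficients (Section 7).

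## 3 Discussion

### 3.1 Why simpler arguments fall short

The Ising instances used in [Que25] would not give the exponent $2/3$. An Ising patch on $K$ sites can be evaluated by a transfer matrix in time $2^{O(\sqrt K)}$, and our reduction cannot afford more than about $k$ sites. That route stops at exponent $1/2$. We use the order of noncommuting terms as a third dimension.

Also, $D$ is not a polynomial, and decoding amplifies the Taylor truncation error along with the evaluator's error. We therefore decode at one degree and extrapolate at a smaller one.

### 3.2 Does hardness of sampling follow?

It does not. Our theorems concern the evaluation of probabilities.

The sampling argument of [Que25] rests on its Conjecture 1, which asserts hardness at error $2^{-\Theta(n)}$ for a uniformly random input $Z^y|+^n\rangle$. With variance $1/l$, that conjecture fails unless $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$. Indeed, with high probability $|y|\ge n/3$ and $\|H\|\le\|g\|_1=O(\sqrt n)$. Each term flips at most two qubits, so the amplitude is at most $\sum_{j\ge n/6}\|H\|^j/j!=n^{-\Omega(n)}$. The estimate $0$ is then accurate enough.

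Couplings of fixed strength avoid this objection. We leave the hardness of approximate sampling in that regime open.

## 4 Preliminaries

### 4.1 Conventions

The number $n$ is a perfect square and the lattice has open boundaries. The hardness proofs apply unchanged to periodic boundaries. We rename $|+\rangle,|-\rangle$ as $|0\rangle,|1\rangle$, and write $|\mathbf 0\rangle$ for the all-zero state.

An evaluator reads each coefficient to a fixed polynomial number of bits. Polynomially many random bits determine the rounded queries below, except with negligible probability. We round answers to polynomially many bits and clip them to $[0,1]$.

### 4.2 The output probability as an analytic function

For $g\in\mathbb C^l$, define
$$A(g)=\langle\mathbf 0|e^{-iH(g)}|\mathbf 0\rangle,\qquad D(g)=A(g)A(-g).$$
This is an entire extension of $D$. If $g$ and $g'$ act on disjoint sets of sites, then $D(g+g')=D(g)D(g')$. For Hermitian $H$ and arbitrary $V$, the Trotter formula gives $\|e^{-i(H+V)}\|\le e^{\|V\|}$. Hence
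$$|D(g+\Delta)|\le e^{2\|\Delta\|_1}\qquad(g\in\mathbb R^l,\ \Delta\in\mathbb C^l).\tag{1}$$

Given a set of sites called the *patch*, write $g=g_{\rm in}+g_{\rm out}$, where $g_{\rm in}$ contains the terms that touch the patch. We will need to divide by $D(g_{\rm out})$.

**Lemma 1.** *(a) For variance $1/l$, we have $D(g_{\rm out})\ge1/16$ with probability $1-O(1/n)$.*

*(b) For every variance and every $\gamma>0$, we have $\Pr[D(g_{\rm out})<e^{-6n/\gamma}]\le\gamma$.*

*Proof.* Write $H=H(g_{\rm out})$.

(a) The energy variance of $|\mathbf 0\rangle$ is $V=\sum_{x\neq\mathbf 0}|\langle x|H|\mathbf 0\rangle|^2$. Each Pauli term contributes to at most one summand, and each summand involves $O(1)$ terms. So $V$ is a sum of $O(n)$ independent variables of variance $O(n^{-2})$, and $\mathbb EV\le1$. By Chebyshev's inequality, $V\le3/2$ with probability $1-O(1/n)$. In that case
$$|A(g_{\rm out})|\ge\big\langle\cos(H-\langle H\rangle)\big\rangle\ge1-V/2\ge1/4.$$

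(b) The law of $H$ is invariant under conjugation by single-qubit unitaries. We may therefore replace $|\mathbf 0\rangle$ by a product state with independent uniform Bloch vectors $r_j$. Expand $e^{-iH}=\sum_QU_QQ$ in Pauli strings. Since $\sum_Q|U_Q|^2=1$, some $|U_Q|$ is at least $2^{-n}$. The amplitude is affine in each $r_j$, and its coefficients are the $U_Q$.

For $a\in\mathbb R^3$, the variable $a\cdot r$ is uniform on $[-\|a\|,\|a\|]$. Integrating the logarithm gives, for real $a_0$,
$$\mathbb E\ln|a_0+a\cdot r|\ge\ln\max(|a_0|,\|a\|)-1.$$
For complex coefficients, taking real or imaginary parts gives the lower bound $\ln\max_i|a_i|-2$.

Apply this one qubit at a time, following the string $Q$ with the largest coefficient. We obtain $\mathbb E\ln|A|\ge-n\ln2-2n\ge-3n$. Now apply Markov's inequality to $-\ln D\ge0$. ∎

## 5 Counting with a moment

We assume that every variable of a formula occurs in some clause.

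**Theorem 4.** *For each large $N$ there are integers $K=\Theta(N\log^2N)$, $m=\Theta(K^{3/2})$ and $\Lambda\ge1$, with $m$ even, such that the following holds. Given a 3-CNF $\varphi$ with at most $N$ clauses, one can compute in polynomial time the number $m$ and an operator $W$ on a square patch of $K$ qubits with*
$$\langle\mathbf 0|W^j|\mathbf 0\rangle=0\quad(0<j<m),\qquad\langle\mathbf 0|W^m|\mathbf 0\rangle=\Lambda\cdot\#\varphi .$$
*The operator $W$ is a sum of at most one term per lattice edge. Each term has norm at most $1$ and entries in $\{0,\pm1\}$.*

### 5.1 From formulas to automata

An *automaton* is a square grid of cells with states in a finite alphabet. The *view* of a cell lists its own state and those of its neighbours. Each cell $c$ has a rule $f_c$ mapping views to states, and sets $I_c$ and $F_c$ of allowed initial and final views.

An *accepting run of length $T$* is a sequence of $T$ configurations, each obtained from the previous one by applying all the rules. The views of the first configuration must lie in the sets $I_c$, and those of the last in the sets $F_c$.

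**Lemma 2.** *From $\varphi$ one can build in polynomial time an automaton over a fixed alphabet on a $2L\times2L$ grid, where $L=\Theta(\sqrt N\log N)$ depends only on $N$. It has exactly $\#\varphi$ accepting runs, all of length $T=4L+1$.*

*Proof.* We first give the constraints a regular shape with a routing network, as in [PS94].

Let $q$ be the least power of two with $q^2\ge N$. Take a $q\times q$ array of nodes $(i,j)$, indexed from $0$, with four slots each. Give each clause a node and each of its literals a slot. Let $\pi$ be a permutation that cycles through the occurrences of each variable and fixes the unused slots. Satisfying assignments correspond to bit strings $z$ on the slots that vanish on unused slots, satisfy each node's clause, and are invariant under $\pi$.

By Beneš's theorem [Ben65], every permutation of $\{0,1\}^p$ is an efficiently computable product of $2p-1$ layers. Each layer swaps some pairs of addresses that differ only in a bit specified by that layer. Write $\pi$ in this way, with $R=\Theta(\log N)$ layers. Let $z^\lambda$ be $z$ after $\lambda$ layers, so that invariance means $z^R=z^0$.

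Put $L=2Rq$. For $1\le\lambda\le R$, the cell $(2Ri+\lambda,2Rj+\lambda)$ stores the bits of $z^0,z^{\lambda-1},z^\lambda$ at node $(i,j)$. For $\lambda<R$, the cell $(2Ri+\lambda,2Rj+\lambda+1)$ stores a copy of these bits. All other cells store zero.

Conditions on single cells and adjacent pairs enforce the clauses, the consistency of copies, the equation $z^R=z^0$, and the layers that act within nodes. Each remaining layer imposes conditions on pairs of cells at one fixed even distance $s<L$ along rows, or along columns. Different layers occupy different rows and columns. So every row and every column has at most one such distance.

The automaton keeps the stored values fixed and moves copies of them. Each row has a rightward and a leftward lane. In a row with distance $s$, join the lanes of the first $2L-s/2$ cells into a closed belt with $4L-s$ positions. The belt advances one position per step. Initially its rightward lane holds a copy of the stored values, and all other lane entries of the row are zero. After $4L$ steps each copy has advanced by $s$ positions, so the two values in each condition are in the same cell. Treat the columns in the same way.

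Finally, a marker travels along a fixed path of $4L$ edges and then disappears. The sets $I_c$ check the local conditions and the initialization. The sets $F_c$ check the conditions delivered by the belts, and require the marker to be at the end of its path. ∎

### 5.2 From graphs to hopping terms

Each cell will be simulated by one excitation, or *token*, hopping inside a block of qubits. Hopping particles serve as local clocks in [Jan07, LT16], and interference between tracks is used in [Nag12]. Since we do not need Hermiticity, we can use one-way hops and exact cancellations.

**Lemma 3.** *Fix a finite family of loopless directed graphs. In each, some vertices, called ports, are assigned distinct rational non-corner points on the boundary of the unit square. Then there are constants $S$ and $\ell$ with the following property.*

*The vertices of each graph $\Gamma$ in the family can be identified with sites of an $S\times S$ block, with the ports at their scaled positions. Moreover, there is a matrix $M$ indexed by the sites, with entries in $\{0,\pm1\}$, supported on lattice edges and using each edge in at most one direction, such that for all vertices $u,v$ of $\Gamma$ and all $a\ge1$,*
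$$\langle v|M^a|u\rangle=\begin{cases}1&\text{if }a=\ell\text{ and }u\to v\text{ is an arc},\\0&\text{otherwise.}\end{cases}\tag{2}$$

*Proof.* Entries of $M^a$ are weighted counts of walks. All weights below are $1$ unless stated otherwise.

Give each vertex $u$ an entrance $u^-$ and an exit $u^+$. Join them by the path $u^-\to u\to u^+$, and by a second path $u^-\to\bar u\to u^+$ of total weight $-1$. Walks that pass through one of these diamonds cancel in pairs: switch sides at the first such passage.

Represent each arc $u\to v$ by a route from $u^+$ to $v^-$, using binary trees at the exits and entrances. All degrees are now at most four. The walks between vertices of $\Gamma$ that survive the cancellation follow exactly one route.

Draw this graph in the square, with crossings only between the unshared parts of different routes. Remove each crossing with the usual linear gadget (compare [DKLM10]). Suppose that $x\to x'$ crosses $y\to y'$, where $x,y,x',y'$ are new vertices in this cyclic order around the crossing. Make the crossing point a vertex. Add paths of length two and weight $-1$ from $x$ to $y'$ and from $y$ to $x'$. The gadget is planar, and it transmits only $x$ to $x'$ and $y$ to $y'$, each in two steps.

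Subdivide the unshared parts of the routes, outside the gadgets, so that all routes in the family have the same length. We now have plane graphs of degree at most four that satisfy (2).

Redraw their edges as disjoint axis-parallel polygonal paths with rational corners. Scale by a large even multiple $S-1$ of the common denominator. Every edge now has even length $O(S)$. It also has a private square of side $\Omega(S)$, in which a meander can add any even length up to $\Omega(S^2)$. For large $S$ we can therefore give all edges the same length. Put the weight of each edge on its first step. ∎

### 5.3 Proof of Theorem 4

Take the automaton of Lemma 2. Let $V$ be its set of cells and $E$ its set of *links* between adjacent cells. Fix a total order on $E$.

A *label* of the link $e=\{c,c'\}$ consists of a parity bit, a view of $c$ and a view of $c'$, where the two views agree on the states of $c$ and $c'$. For every label $\alpha$ of $e$, both cells get a port $(e,\alpha)$. We place these two ports opposite each other on the facing sides of the two blocks.

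Let $e_1<\dots<e_{d_c}$ be the links at $c$. The graph $\Gamma_c$ consists of the ports of $c$, a home vertex $o_c$, and the following arcs. Here "view" always means the view of $c$.

1. $o_c\to(e_1,\alpha)$, if $\alpha$ has parity $1$ and its view is in $I_c$.
2. $(e_i,\alpha)\to(e_{i+1},\alpha')$, if the two labels have the same parity and view.
3. $(e_{d_c},\alpha)\to(e_1,\alpha')$, if the parities differ and the state of $c$ in $\alpha'$ is $f_c$ applied to the view in $\alpha$.
4. $(e_{d_c},\alpha)\to o_c$, if the view in $\alpha$ is in $F_c$.

Call one pass through $e_1,\dots,e_{d_c}$ a *round*. The alphabet is fixed, so only finitely many graphs $\Gamma_c$ can occur. Let $M_c$ be the matrices of Lemma 3, and place the blocks side by side. On these $K=(2LS)^2$ qubits, define
$$W_0=\sum_c\sum_{u,v}(M_c)_{vu}\,|1\rangle\langle0|_v\otimes|0\rangle\langle1|_u\;+\;\sum_{(e,\alpha)}|11\rangle\langle11|_{(e,\alpha)} .$$
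The last term acts on the two ports named $(e,\alpha)$. Let $|o\rangle$ be the basis state with one token at each $o_c$. The operator $W_0$ keeps one token in each block, and on this subspace its $c$-th hopping term acts as $M_c$.

*Which words contribute.* Expand $\langle o|W_0^j|o\rangle$ into words of length $j$ in the letters $M_c$ and $(e,\alpha)$. The value of a word factorizes over the cells. If cell $c$ sees the port letters $u_1,\dots,u_r$ in order, its factor is
$$\langle o_c|M_c^{a_r}|u_r\rangle\cdots\langle u_2|M_c^{a_1}|u_1\rangle\langle u_1|M_c^{a_0}|o_c\rangle .$$
By (2), this factor is $0$ or $1$. It is $1$ in exactly two cases:

- The cell sees no letters. Put $T_c=0$.
- The token leaves $o_c$, completes $T_c\ge1$ rounds in $\Gamma_c$, and returns. It makes exactly $\ell$ hops per arc, and at each port visit the corresponding letter is applied one or more times.

Consider a nonempty word of value $1$ and a link $e=\{c,c'\}$. Both cells see the same subsequence of letters $(e,\cdot)$. Labels in successive rounds have different parities. So deleting immediate repetitions from this subsequence leaves exactly one label per round. It follows that $T_c=T_{c'}$, and that the two cells use the same label in each round.

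The grid is connected, so all cells complete the same number of rounds, and their views in each round describe a single configuration. By the definition of the arcs, these configurations form an accepting run. In particular, $T_c=T$ for all $c$. The word therefore has length at least
$$m=\ell\sum_c(Td_c+1)+T|E|=(2\ell+1)T|E|+\ell|V|=\Theta(L^3),$$
with equality exactly when each port visit uses its letter once. Both $|E|$ and $|V|$ are even, so $m$ is even.

*Counting the shortest words.* Fix an accepting run. Each cell then has a prescribed sequence of hops and meetings with its neighbours. The words of length $m$ are the interleavings of these sequences in which each meeting is shared by its two cells.

The number $\Lambda$ of interleavings depends only on the grid, the order on $E$, $T$ and $\ell$. It is independent of the run and of $\varphi$. It is positive, because we can schedule the meetings by round, and within a round by the order on $E$.

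Finally, obtain $W$ from $W_0$ by conjugating with bit flips at the sites $o_c$. ∎

### 5.4 The moment as a Taylor coefficient

Expand $W=w_0I+H(w)$ in Paulis. The vector $w$ is complex, is supported on the patch, and has $\|w\|_1=O(K)$. The scalar $w_0$ cancels between the two factors of $D$. Since $m$ is even,
$$D(tw)=\langle\mathbf 0|e^{-itW}|\mathbf 0\rangle\langle\mathbf 0|e^{itW}|\mathbf 0\rangle=1+(-1)^{m/2}\,\frac{2\Lambda\,\#\varphi}{m!}\,t^m+O(t^{m+1}).\tag{3}$$

## 6 Robust list decoding

The robust Berlekamp–Welch algorithms of [BFLL21, Que25] need most values to be approximately correct. To allow any constant fraction, we start from Sudan's interpolation step [Sud97], which was applied to the permanent over finite fields in [CPS99]. Noise destroys the factorization that Sudan's algorithm uses next. We sort roots instead.

Fix $\eta\in(0,1]$, and put $\kappa=\lceil6/\eta\rceil$ and $r=\kappa^3$. For $d\ge2$, let $J=\kappa rd$ and $X=\{1/J,2/J,\dots,1\}^3$.

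**Theorem 5.** *There is an integer $C_1=C_1(\eta)\ge1$ with the following property. Rational data $(y_x)_{x\in X}$ in $[0,1]$ determine functions $\lambda_1,\dots,\lambda_r:[0,1]^3\to\mathbb R$. These can be evaluated at rational points in time polynomial in the input length and the number of bits requested.*

*Let $\delta\in(0,1)$, and let $p$ be a real polynomial of degree at most $d$ with $|p|\le2$ on $[0,1]^3$. Suppose that*
$$|p(x)-y_x|\le\varepsilon:=(\delta/d^d)^{C_1}$$
*on at least an $\eta$ fraction of $X$. Then, for some $j$, we have $|\lambda_j-p|\le\delta$ throughout an axis-parallel subcube of side $1/(C_1d^4)$.*

We use two standard facts. The first is Markov's polynomial inequality: $\|f'\|_\infty\le2(\deg f)^2\|f\|_\infty$ on $[0,1]$. It implies:

(∗) A polynomial of degree $O(d)$ on a cube of side $b$ keeps at least half its maximum modulus on some subcube of side $\Omega(b/d^2)$.

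The second is the Tarski–Seidenberg theorem [BPR06]: every first-order condition on real variables is a Boolean combination of finitely many polynomial sign conditions.

*Proof.* Implied constants depend only on $\eta$. Put $s=rd$. By linear algebra, find a nonzero polynomial
$$Q(x,y)=\sum_{i=0}^rq_i(x)y^i$$
that vanishes at every $(x,y_x)$, where each $q_i$ has degree below $s$ in each variable. This is possible because $(r+1)s^3>J^3$. Scale $Q$ so that its largest coefficient has modulus $1$.

Let $\lambda_j(x)$ be the $j$-th smallest real part of a root of $Q(x,\cdot)$, counted with multiplicity. Put $\lambda_j(x)=0$ if this polynomial is zero or has fewer than $j$ roots. Roots of a rational polynomial can be approximated in polynomial time.

*Step 1: $R(x)=Q(x,p(x))$ is small everywhere.* The polynomial $R$ has degree below $2s$ in each variable. At the agreeing points, $|R|=O(s^3\varepsilon)$.

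Call a grid line in the first coordinate direction *rich* if it contains at least $2s$ agreeing points. Call a grid plane of fixed third coordinate *rich* if it contains at least $2s$ rich lines. There are at least $2s$ rich planes, since otherwise the number of agreeing points would be below
$$2sJ^2+J(2sJ+2sJ)=6sJ^2\le\eta J^3.$$
Interpolate along the rich lines, then within the rich planes, then across them. Each Lagrange interpolation loses a factor of at most $2sJ^{2s}$. Hence $|R|\le d^{O(d)}\varepsilon$ on $[0,1]^3$.

*Step 2: on a subcube, some root is close to $p$.* Some $q_i$ has a coefficient of modulus $1$. Lagrange interpolation on $X$ shows that its maximum modulus on $[0,1]^3$ is at least $d^{-O(d)}$. By (∗), $|q_i|\ge d^{-O(d)}$ on a cube $B$ of side $\Omega(d^{-2})$.

Fix $x\in B$ and write $Q(x,p(x)+z)=\sum_jc_jz^j$. Step 1 gives $|c_0|\le d^{O(d)}\varepsilon$. Since $|p(x)|\le2$, we also have $\max_j|c_j|\ge d^{-O(d)}$. For large $C_1$, there is therefore a $j\ge1$ with $2^r|c_0/c_j|\le\delta^r$.

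If $c_0=0$, then $z=0$ is a root. Otherwise $c_j/c_0$ is, up to sign, the $j$-th elementary symmetric function of the reciprocals of the roots. So some root satisfies $|z|^j\le2^r|c_0/c_j|\le\delta^j$. In either case, some $\lambda_{j'}(x)$ is within $\delta$ of $p(x)$.

*Step 3: on a smaller subcube, one index works throughout.* The statement $|\lambda_j-y|\le\delta$ is a first-order condition on the numbers $q_0,\dots,q_r,y,\delta$. So all $r$ of these statements are decided by the signs of finitely many polynomials that depend only on $r$.

Substitute $q_i(x)$ for $q_i$ and $p(x)$ for $y$. This gives $O(1)$ polynomials in $x$ of degree $O(d)$. Apply (∗) to the product of those that are not identically zero. We obtain a subcube of $B$, of side $\Omega(d^{-4})$, on which all the signs are constant. Each of the $r$ statements has constant truth value there, and by Step 2 one of them is true. ∎

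## 7 Worst-to-average-case reduction

### 7.1 The algorithm

Fix $\eta\in(0,1]$, and take $K,m,\Lambda,w$ from Section 5. Place the patch in a corner of a lattice with $n\ge K$ sites. Take $C_1$, $r$ and $X$ from Section 6, applied with $\eta/2$, and set
$$a=3C_1+1,\qquad h=n^{-a},\qquad d=24(a+13)m,\qquad\delta=n^{-d}.$$
Since $m=O(n^{3/2})$, we have $d\le n^2$ for large $N$. For $\xi\in\mathbb C^3$, define
$$g(\xi)=g-\xi_1g_{\rm in}+\xi_2\operatorname{Re}w+\xi_3\operatorname{Im}w,\qquad F(\xi)=D(g(\xi)).$$

**Algorithm 1.**

1. Sample $g$, and query $y_x=\mathcal A(g(hx))$ for each $x\in X$.
2. Form the functions $\lambda_1,\dots,\lambda_r$ of Theorem 5.
3. Partition $[0,1]^3$ into cubes of side $b=1/(2C_1d^4)$. For each cube and each $j\le r$:
   - Evaluate $\lambda_j$ to error $\delta$ on the uniform grid with $8m+1$ points per side of the cube.
   - Let $\tilde F$ be the polynomial of degree at most $8m$ in each variable that takes these values at the points $\xi=hx$.
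   - Let $\tilde G_i$ be the coefficient of $t^i$ in $\tilde F(1,t,\mathrm it)$. If $\tilde G_0\ne0$, output the integer nearest to $m!\,|\tilde G_m|/(2|\tilde G_0|)$.

### 7.2 Analysis

**Theorem 6.** *Let the $g_P$ have standard deviation $\sigma$, where $1/n\le\sigma\le O(1)$. Let $N$ be large, and suppose that*
$$\Pr\big[D(g_{\rm out})<m^{-m/2}\big]\le\eta/16.\tag{4}$$
*Put $C_2=24a(a+13)$. Given an $(n^{-C_2m},\eta)$-evaluator as an oracle, Algorithm 1 runs in time $\mathrm{poly}(n)$. With probability at least $\eta/8$, its output list contains $\Lambda\cdot\#\varphi$.*

*Proof.* There are polynomially many queries and cubes, and all numbers have polynomially many bits. This gives the running time.

*Many answers are correct.* Compared with $g$, a query $g(hx)$ has its mean shifted by a vector of norm $O(h\sqrt K)$, and $O(K)$ of its standard deviations multiplied by $1-O(h)$. The relative entropy between the two Gaussians is $O(h^2K(1+\sigma^{-2}))=o(1)$. By Pinsker's inequality, each answer is accurate with probability at least $3\eta/4$. So, with probability at least $\eta/4$, at least an $\eta/2$ fraction of the answers are accurate.

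By Markov's inequality, $\|g_{\rm in}\|_1=O(K)$ except with probability $\eta/16$. With probability at least $\eta/8$, both events hold and $D(g_{\rm out})\ge m^{-m/2}$. Assume this from now on. By (1),
$$|F(\xi)|\le e^{O(\rho K)}\qquad\text{whenever }\|\xi\|_\infty\le\rho.\tag{5}$$

*Decoding.* Let $p$ be the degree-$d$ Taylor polynomial of $x\mapsto F(hx)$. Apply Cauchy's estimate to each homogeneous part of $F$, using (5) with $\rho=1$. Since $K=o(d)$, this gives
$$|F(hx)-p(x)|\le e^{O(K)}h^{d+1}\le\tfrac12n^{-3C_1d}\qquad\text{on }[0,1]^3.$$
In particular, $|p|\le2$ there. The evaluator's error $n^{-C_2m}=n^{-ad}$ obeys the same bound. Accurate answers are thus within $n^{-3C_1d}\le(\delta/d^d)^{C_1}$ of $p$.

Theorem 5 now applies, and its subcube contains a cube of our partition. For that cube and the right $j$, all interpolated values are within $3\delta$ of the true values of $F$.

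*Extrapolation.* Let $F^*$ interpolate the true values on the same nodes. The nodes have spacing $hb/(8m)$. On the unit polydisc, Lagrange's formula gives
$$|\tilde F-F^*|\le3\delta\,(8m+1)^3\Big(\frac{16m}{hb}\Big)^{24m}\le n^{24(a+12)m-d}=n^{-24m}.$$

To bound $F-F^*$, extend the node sequence in each coordinate by zeros, and expand $F$ in its tensor Newton series. Put $\rho=m^{1/3}$, so that $\rho K=O(m)$. By Cauchy's formula and (5), the divided difference of multi-order $\alpha$ has modulus at most
$$e^{O(m)}\rho^3(\rho-1)^{-|\alpha|-3}.$$
The corresponding Newton polynomial has modulus at most $2^{|\alpha|}$ on the unit polydisc. The polynomial $F^*$ consists of the terms with every $\alpha_i\le8m$. The other terms sum to at most
$$e^{O(m)}\Big(\frac2{\rho-1}\Big)^{8m}=2^{O(m)}m^{-8m/3}.$$
For large $N$, we conclude that $|\tilde F-F|\le m^{-2m}$ on the unit polydisc.

*Reading off the count.* We have
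$$F(1,t,\mathrm it)=D(g_{\rm out}+tw)=D(g_{\rm out})\,D(tw).$$
Let $G_i$ be its Taylor coefficients. By (3),
$$G_0=D(g_{\rm out})\ge m^{-m/2},\qquad\frac{m!\,|G_m|}{2G_0}=\Lambda\,\#\varphi\le\|W\|^m\le(2K)^m\le m^m.$$
Cauchy's estimate gives $|\tilde G_i-G_i|\le m^{-2m}$. So the computed ratio is within $3m^{-m/2}<1/2$ of the integer $\Lambda\,\#\varphi$. ∎

**Corollary 1.** *Under the same assumptions, one can compute in time $\mathrm{poly}(n)$ a list that contains $\#\varphi$ with probability at least $1-2^{-n}$.*

*Proof.* Run Algorithm 1 $O(n)$ times and merge the lists. Do the same for a formula with exactly one solution, using the same $N$. The second list contains $\Lambda$. Output all integer quotients of an entry of the first list by a nonzero entry of the second. ∎

### 7.3 Proof of Theorems 1 and 2

For Theorem 1, take the least square $n\ge K$ with $n^\epsilon\ge C_2m\log_2n$. Lemma 1(a) gives (4).

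For Theorem 2, take the largest square $n\le\eta\,m\ln m/192$. Then $n\ge K$ and $n^{-C_2m}=2^{-O(n)}$. Lemma 1(b), with $\gamma=\eta/16$, gives (4).

In both cases $n=\mathrm{poly}(N)$. Counting for 3-CNFs is $\#\mathsf P$-complete under parsimonious reductions. So Corollary 1 gives, for any $\#\mathsf P$ function, a polynomial-size list that contains its value with overwhelming probability. Cai and Hemachandra [CH91] showed that such lists suffice for exact counting. We recall the argument, to make clear that it works with a randomized oracle.

It is enough to compute the permanent of a $\nu\times\nu$ zero-one matrix [Val79]. Work modulo a prime with $\nu^2$ bits, which exceeds $\nu!$. Given a matrix $Y$ of dimension at most $\nu$ over this field, interpolate a polynomial matrix $Y(x)$ whose value at $x=i$ is the $i$-th minor along the first row. The polynomial $f(x)=\operatorname{per}Y(x)$ has degree below $\nu^2$ and determines $\operatorname{per}Y$.

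Its values at $\nu^2$ points are residues of permanents of nonnegative integer matrices. These permanents can be packed into separate digit blocks of one $\#\mathsf P$ value. We thus obtain a polynomial-size list of polynomials that contains $f$.

Find a field element $x_0$ at which the listed polynomials take distinct values. Compute $\operatorname{per}Y(x_0)$ by one recursive call in smaller dimension. Its value identifies $f$. There are at most $\nu$ levels, so a union bound completes the proof. ∎

### 7.4 Proof of Theorem 3(b)

The preceding argument enlarges the formula polynomially, which we cannot afford here. We instead arrange for the list to contain a witness.

Let $\psi(x)$ be a 3-CNF with $N_0$ clauses and $v\le3N_0$ variables. Add the constraint $Bx=c$ over $\mathbb F_2$, where $B$ is a random Toeplitz matrix with a uniformly random number of rows in $\{1,\dots,v+2\}$, and $c$ is uniform. This hash family is pairwise independent. By the Valiant–Vazirani lemma [VV86], a satisfiable $\psi$ is left with exactly one solution $x^*$ with probability $\Omega(1/N_0)$. The product $Bx$ is a convolution, so it has circuits of size $N_0\,\mathrm{polylog}\,N_0$ [CK91].

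Add $v$ new bits $z$, and require $z<x$ as binary integers. Encode all the gates parsimoniously. This gives a 3-CNF $\varphi$ with $N=N_0^{1+o(1)}$ clauses. When isolation succeeds, $\#\varphi$ is the integer whose binary expansion is $x^*$. We can therefore decide $\psi$ by testing every entry of the list from Corollary 1, and repeating $O(N_0)$ times.

Choose the least $n=4^j$ with $k(n)\ge\max(C_2m,K^{3/2})$. Then $n\ge k(n)^{2/3}\ge K$, and Lemma 1(a) gives (4). The condition $k(4n)=O(k(n))$ gives $k(n)=N_0^{3/2+o(1)}$.

With the evaluator assumed in Theorem 3(b), and with $\delta$ as in that statement, the logarithm of the total running time is
$$O\big(\log n+k^{2/3-\delta}\big)\le O\big(k^{1/(3/2+\delta)}+k^{2/3-\delta}\big)\le N_0^{1-\Omega(1)}.$$
This contradicts (H). ∎

## 8 The matching algorithm

For a set $S$ of sites, let $H_S$ contain the terms of $H(g)$ supported in $S$. Put $A_S=\langle\mathbf 0|e^{-iH_S}|\mathbf 0\rangle$.

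### 8.1 Convergence

The following is a form of the cluster expansion bound of [WA23]. We include the standard inductive proof.

**Lemma 4.** *There is a constant $c_0>0$ such that $\log A(g)$ is analytic and bounded in modulus by $n$ for complex $g$ with $\|g\|_\infty\le c_0$.*

*Proof.* We show by induction on $|S|$ that $|A_S/A_{S\setminus v}-1|\le1/2$ for all $v\in S$.

Expand the exponential into words of Pauli terms. Separate the connected group of terms that touches $v$, which commutes with the remaining terms. Summing over interleavings gives
$$A_S=A_{S\setminus v}+\sum_{j\ge1}\frac{(-i)^j}{j!}\sum_{\omega}g_\omega\,\langle\mathbf 0|P_\omega|\mathbf 0\rangle\,A_{S\setminus\operatorname{supp}\omega}.$$
Here $\omega$ ranges over connected words of length $j$ in $S$ that touch $v$. The symbols $g_\omega$ and $P_\omega$ denote the products of its coefficients and of its Paulis.

Each term overlaps boundedly many others. So, for a constant $c$, there are at most $c^j$ connected multisets of $j$ terms touching $v$ [WA23, Lemma 1]. Each has at most $j!$ orderings and covers at most $j$ sites besides $v$. By induction, $|A_{S\setminus\operatorname{supp}\omega}|\le2^j|A_{S\setminus v}|$. The relative correction is therefore at most $\sum_{j\ge1}(2cc_0)^j\le1/2$ for small $c_0$.

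Adding the logarithms of $n$ successive ratios proves the lemma. ∎

### 8.2 Computing moments

The next lemma uses Baker's shifting technique [Bak94].

**Lemma 5.** *Let $S$ be a rectangle with at most $m+1$ sites per side, and let $g$ be rational. The moments $\langle\mathbf 0|H_S^j|\mathbf 0\rangle$, $j\le m$, can be computed exactly in time $2^{O((m\log m)^{2/3})}$ times a polynomial in the input length.*

*Proof.* Put $b=\lceil(m\log m)^{1/3}\rceil$. An edge between columns $x$ and $x+1$, or between rows $x$ and $x+1$, has *class* $x\bmod b$. Multiply the terms on edges of class $\rho$ by a variable $z_\rho$. The $j$-th moment becomes a polynomial in $b$ variables of total degree at most $m$. We compute all its coefficients and add them.

In every monomial, some $z_\rho$ has exponent at most $m/b$. So it suffices to find the coefficient of $z_\rho^i$, as a polynomial in the other variables, for each $\rho$ and each $i\le m/b$. By interpolation, this reduces to at most $(m+1)^b$ integer settings of the other variables.

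Fix one setting. Write the Hamiltonian as $H'+z_\rho V$, where $V$ contains the terms of class $\rho$. Then $H'$ is a sum of Hamiltonians on disjoint tiles of size at most $b\times b$. The required coefficient is
$$\sum_{a_0+\dots+a_i=j-i}\langle\mathbf 0|H'^{\,a_i}V\cdots VH'^{\,a_0}|\mathbf 0\rangle .$$
Expanding the $i$ copies of $V$ gives $m^{O(m/b)}$ sequences of Paulis $P_1,\dots,P_i$. For each sequence, the summands are, up to factorials, Taylor coefficients of
$$\langle\mathbf 0|e^{t_iH'}P_i\cdots e^{t_1H'}P_1e^{t_0H'}|\mathbf 0\rangle .$$

This expression factorizes over the $O(m^2)$ tiles, because each Pauli is a tensor product. Truncate every factor at total degree $m$. It then has at most $(m+1)^{i+1}$ coefficients, each computable by $O(m)$ matrix-vector products in dimension at most $2^{b^2}$. Finally, multiply the truncated series.

The total number of operations is
$$2^{O(b\log m+(m/b)\log m+b^2)}=2^{O((m\log m)^{2/3})}.$$
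All numbers have bit length polynomial in $m$ and the input length. ∎

### 8.3 Proof of Theorem 3(a)

For bounded $n$, compute the matrix exponential directly. Assume now that $n$ is large. With probability $1-e^{-\Omega(\sqrt n)}$ we have $\|g\|_\infty\le n^{-1/4}$. Round $g$ toward zero to $O(k\log n)$ bits. This changes $D$ by at most $n^{-k-1}$, since $|D(g)-D(g')|\le2\|g-g'\|_1$ for real arguments.

By Lemma 4, $\psi(t)=\log A(tg)$ is analytic and bounded by $n$ on $|t|\le c_0n^{1/4}$. Its Taylor polynomial of degree $m=5k+10$ therefore has error at most $n^{-k-1}$ at $t=\pm1$. Since $D(g)=e^{\psi(1)+\psi(-1)}\le1$, it suffices to compute this polynomial.

We do so by the finite lattice method [dNE77]. The function $\log A$ is additive over disjoint sets of sites, so every monomial in its Taylor series has connected support. A monomial of degree at most $m$ thus has a bounding box of $\alpha\times\beta$ sites, with $\alpha,\beta\le m+1$. It appears in $\log A_S$, with the same coefficient, exactly when $S$ contains its support.

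For $p,q\in\{m,m+1\}$, let $\Psi_{p,q}(t)$ be the sum of $\log A_S(tg)$ over all translates of a $p\times q$ box, each intersected with the lattice. The monomial occurs in $(p-\alpha+1)(q-\beta+1)$ of these terms. Hence, through order $m$,
$$\psi=\Psi_{m+1,m+1}-\Psi_{m,m+1}-\Psi_{m+1,m}+\Psi_{m,m}.$$

Only $O(n+m^2)$ boxes meet the lattice. For each, Lemma 5 gives $A_S(tg)$ through order $m$, and its formal logarithm takes polynomial time. The total time is $\mathrm{poly}(n)\,2^{O((k\log k)^{2/3})}$. ∎
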